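\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\RB}{\mathbb{R}}
\newcommand{\NB}{\mathbb{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\g}{\mathrm{g}}

\begin{document}

\title{A short proof of the hierarchy theorem for\\
holonomy groupoids of foliated bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
MacDonald showed that the holonomy groupoid of a foliated bundle maps onto a
tower of diffeological groupoids defined by the transport of jets. We prove this
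theorem by the path lifting argument for covering spaces, which constructs all of
the transport functors at once and makes them compatible by definition. The
Winkelnkemper--Phillips groupoid is recovered as a special case. We also show that
the differential equation originally used to transport germs determines its
solutions only up to flat terms, which corrects a uniqueness statement without
affecting the hierarchy.
\end{abstract}

\tableofcontents

\section{Introduction}

Winkelnkemper's holonomy groupoid \cite{wink} identifies two paths in a leaf of a
foliated manifold $(M,\FF)$ when they move the nearby leaves in the same way. Given
a foliated bundle $\pi_B:B\to M$, one can ask instead how paths move those local
sections of $B$ which send leaves into leaves. Such sections are called
\emph{distinguished}. Their germs and their jets of each order give different
answers, and the main theorem of MacDonald's paper \cite[Theorems 1.4 and
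5.15]{mac} arranges the resulting groupoids into a hierarchy. In this paper we give
a short proof of that theorem, including the construction of the groupoids and the
smoothness of the transport which defines them.

The proof in \cite{mac} treats germs and jets by different methods. For germs, it
introduces the tangent bundle of a diffeological space and a partial connection
therein, analyses the paths tangent to that connection, and writes down lifts as
composites of transition functions. For jets, it solves an ordinary differential
equation on each jet bundle. The two kinds of lift must then be compared. The
sequel \cite{mac2}, which draws on Garmendia and Villatoro \cite{gv}, obtains the
lifts by prolonging time-dependent vector fields to jets and germs, and then
follows \cite{mac} for the hierarchy. That approach also covers singular
foliations, which we do not consider.

Our proof needs no diffeological tangent bundles, prolongations or transition
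functions. We call a path of jets or germs \emph{parallel} if, locally in time, it
is represented by a single distinguished section. This definition is the same at
every order, and it is plainly preserved when the order is lowered. Over a suitable
chart it says that one factor of a product stays constant, so parallel lifts are
found just as in a covering space.

We now describe the results. Sections \ref{sec:fol} and \ref{sec:diff} contain the
background. We order the symbols $0<1<\dots<\infty<\g$, and write $E^k\to M$ for the
bundle of $k$-jets of distinguished sections, where a $\g$-jet means a germ. We
write $\PP(X)$ for the space of Moore paths in $X$, and $\PP\subset\PP(M)$ for the
leafwise ones. Section \ref{sec:main} proves the following two theorems.

\begin{thm}[Theorem \ref{lifting}]
Let $0\le k\le\g$. A leafwise path has exactly one parallel lift to $E^k$ with a
given initial value, and the resulting map $\PP\times_M E^k\to\PP(E^k)$ is smooth.
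\end{thm}

The endpoints of these lifts define MacDonald's transport functors, which we denote
by $T^k$. Identifying paths with the same transport gives a quotient $\HH(T^k)$ of
$\PP$.

\begin{thm}[Theorem \ref{hierarchy}]
Each $\HH(T^k)$ is a diffeological groupoid, and the identity of $\PP$ induces a
tower
\[
\HH(T^{\g})\to\HH(T^{\infty})\to\cdots\to\HH(T^{k+1})\to\HH(T^{k})\to\cdots
\to\HH(T^{0})
\]
of surjective morphisms of diffeological groupoids, all of which are subductions.
\end{thm}

In Section \ref{sec:wink} we specialise to $B=M\times\RB^q$, where $q$ is the
codimension of $\FF$, and recover \cite[Theorem 1.2]{mac}.

\begin{thm}[Theorem \ref{coincide}]
Parallel transport of germs of distinguished functions yields the
Winkelnkemper--Phillips groupoid, with its usual smooth structure.
\end{thm}

The ideas we use have a long history. Defining holonomy by continuation of germs of
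distinguished functions goes back to Haefliger \cite{haef} and Phillips
\cite{phil}; see Kock and Moerdijk \cite{km} for a treatment by invariant sheaves.
The lifting argument is the textbook one for covering homotopies \cite[Proposition
1.30]{hatcher}. For germs, the property we call parallelism occurs in \cite[Lemma
4.6]{mac} as a description of the solutions of a differential equation, and our last
step, from compatible transports to morphisms of groupoids, is also that of
\cite{mac}. The simplification comes from taking this property as the definition,
at all orders simultaneously.

Finally, one statement of \cite{mac} needs correction. Theorems 1.1 and 1.3 there
assert that the lift to the bundle of germs is unique among all paths tangent to
the partial connection. This is false. In Section \ref{sec:conn} we show that the
tangent lifts are exactly those with the same $\infty$-jets as the parallel lift.
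The lift actually constructed in \cite{mac} is the parallel one, so the groupoids
and the hierarchy are unaffected. Sections \ref{sec:wink} and \ref{sec:conn} are not
used in the proof of the hierarchy theorem.

\section{Background on foliated bundles}\label{sec:fol}

Manifolds are Hausdorff and second countable, except for the holonomy groupoid in
Section \ref{sec:wink}. Throughout, $M$ is a connected manifold with a foliation
$\FF$ of dimension $p$ and codimension $q$. A smooth path in a foliated manifold is
\textbf{leafwise} if it is tangent to the foliation.

\begin{defn}
A \textbf{foliated bundle} over $(M,\FF)$ is a fibre bundle $\pi_B:B\to M$, with
fibre $F$, together with a foliation $\FF_B$ of $B$ such that $d\pi_B$ maps each
$T_b\FF_B$ isomorphically onto $T_{\pi_B(b)}\FF$. We require that every leafwise
path $\gamma:[0,d]\to M$ have a leafwise lift starting at any given point over
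$\gamma(0)$.
\end{defn}

The last requirement is implicit in \cite[Theorem 5.1]{mac}. Without it there is no
transport between the fibres of $B$, and the bottom of the hierarchy is not
defined.

\begin{lemma}\label{box}
Every point of $M$ lies in a foliated chart $(x,y):W\cong\RB^p\times\RB^q$ with a
trivialisation $B|_W\cong\RB^p\times\RB^q\times F$ in which $T\FF_B$ is spanned by
the $\partial/\partial x^i$. We call such a chart, with its trivialisation, a
\textbf{box}.
\end{lemma}

\begin{proof}
Take a foliated chart over which $B$ is trivial, and identify the part of $B$ over
$\{0\}\times\RB^q$ with $\RB^q\times F$. Let $\Theta(x,y,z)$ be the endpoint of the
leafwise lift of the segment $t\mapsto(tx,y)$, $0\le t\le1$, starting at $(y,z)$.
Leafwise lifts solve an ordinary differential equation, so they are unique and
depend smoothly on parameters. Thus $\Theta$ is smooth, and lifting the reversed
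segments gives a smooth inverse. Each map $x\mapsto\Theta(x,y,z)$ takes values in
one leaf, and is therefore tangent to the rank $p$ bundle $T\FF_B$.
\end{proof}

\begin{defn}
A local section $\sigma$ of $\pi_B$ is \textbf{distinguished} if
$d\sigma(T\FF)\subset T\FF_B$. For $0\le k\le\infty$ let $j^k_m\sigma$ be its
$k$-jet at $m$, and let $j^{\g}_m\sigma$ be its germ at $m$. We denote by $E^k$ the
set of all $j^k_m\sigma$ with $\sigma$ distinguished. For $l\le k$, the
\textbf{truncation} $\pi^{l,k}:E^k\to E^l$ sends $j^k_m\sigma$ to $j^l_m\sigma$.
\end{defn}

By definition, $\pi^{l,k}$ maps each fibre $E^k_m$ onto $E^l_m$. In a box, a section
is distinguished precisely when it is locally of the form
\begin{equation}\label{local}
\sigma_\eta(x,y)=(x,y,\eta(y)),
\end{equation}
where $\eta$ is a smooth map from an open subset of $\RB^q$ to $F$. This is the form
in which distinguished sections are used in \cite[Section 5.2]{mac}. In particular
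$E^0=B$. In the notation of \cite{mac}, $E^k$ is $J^k_{\mathrm t}(\pi_B)$ for
$k\le\infty$ and $E^{\g}$ is $\DD_{\g}(\pi_B)$.

\section{Diffeology}\label{sec:diff}

\subsection{Spaces of jets and germs}

A \textbf{diffeology} on a set $X$ is a collection of maps from open subsets of
Euclidean spaces to $X$, called \textbf{plots}, which contains the constant maps and
is closed under gluing and under precomposition with smooth maps \cite{iz}. A map
is \textbf{smooth} if it takes plots to plots. A smooth surjection $X\to Y$ is a
\textbf{subduction} if every plot of $Y$ lifts locally to a plot of $X$. Subsets and
products have the evident diffeologies, and a quotient has the diffeology which
makes the quotient map a subduction.

For finite $k$, the set $E^k$ is a submanifold of the usual jet bundle of $\pi_B$:
by \eqref{local}, it is given in a box by the vanishing of those derivatives of the
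$F$-component which involve $x$. Every formal power series is a Taylor series
(Borel's theorem), so $E^\infty$ is the projective limit of these manifolds. Its
plots are the maps all of whose finite truncations are smooth.

Call a family $(\sigma_u)$ of locally defined maps \textbf{smooth} if
$(u,m)\mapsto\sigma_u(m)$ has open domain and is smooth there (cf.\
\cite[1.63]{iz}). The plots of $E^{\g}$ are the maps which are locally of the form
$u\mapsto j^{\g}_{m(u)}\sigma_u$, with $m$ smooth and $(\sigma_u)$ a smooth family of
distinguished sections. The derivatives of a smooth family are smooth, so all
truncations are smooth.

\subsection{Moore paths and transport functors}

\begin{defn}
A \textbf{Moore path} in a diffeological space $X$ is a pair $(\gamma,d)$, where
$d\ge0$ and $\gamma:[0,\infty)\to X$ is smooth and has \textbf{sitting instants}: it
is constant near $0$ and on a neighbourhood of $[d,\infty)$. A plot of the set
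$\PP(X)$ of Moore paths is a family $(\gamma_u,d_u)_{u\in U}$ for which
$u\mapsto d_u$ and $(u,t)\mapsto\gamma_u(t)$ are smooth. We write $\PP$ for the
subspace of $\PP(M)$ consisting of leafwise paths.
\end{defn}

We usually omit $d$, and put $\gamma(t)=\gamma(0)$ for $t<0$. The space $\PP$ is a
category over $M$, with source $s(\gamma)=\gamma(0)$ and range $r(\gamma)=\gamma(d)$.
The product $\gamma\gamma'$ runs through $\gamma'$ and then $\gamma$, and has
duration $d+d'$. The reverse of $\gamma$ is $\gamma^{-1}(t)=\gamma(d-t)$.

\begin{lemma}\label{paths}
For every plot $(\gamma_u,d_u)_{u\in U}$ of $\PP$, the map $(u,t)\mapsto\gamma_u(t)$
is smooth on $U\times\RB$. The source, range, unit, product and reversal maps of
$\PP$ are smooth.
\end{lemma}

\begin{proof}
Embed $M$ in a Euclidean space. The map $G(u,v)=\gamma_u(v^2)-\gamma_u(0)$ is smooth
on $U\times\RB$, and the sitting instants make all its derivatives vanish along
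$v=0$. By Taylor's theorem, all derivatives of $G(u,\sqrt t)$ tend to zero as
$t\downarrow0$, locally uniformly in $u$. Its extension by zero is therefore smooth,
which is the first claim. The second follows from the formulae above together with
$(\gamma\gamma')(t)=\gamma'(t)+\gamma(t-d')-\gamma(0)$.
\end{proof}

\begin{defn}[\cite{mac}]
Let $E\to M$ be a locally trivial bundle of diffeological spaces, and let
$\PP\times_M E$ be the space of pairs $(\gamma,e)$ with $e\in E_{s(\gamma)}$. A
\textbf{leafwise transport functor} assigns diffeomorphisms
$T(\gamma):E_{s(\gamma)}\to E_{r(\gamma)}$ functorially to the paths $\gamma\in\PP$,
in such a way that
\begin{enumerate}
\item $T(\gamma)e$ is the endpoint of a lift $L(\gamma,e)$ of $\gamma$ starting at
$e$, where $L:\PP\times_M E\to\PP(E)$ is smooth, and
\item $T(\gamma)e$ and $T(\gamma)^{-1}e$ are smooth functions of $(\gamma,e)$ where
defined.
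\end{enumerate}
We denote by $\HH(T)$ the quotient of $\PP$ which identifies paths having the same
endpoints and the same image under $T$.
\end{defn}

\section{The holonomy groupoids of a foliated bundle}\label{sec:main}

\subsection{Parallel transport of jets and germs}

In this subsection $k$ is any one of the symbols $0,1,\dots,\infty,\g$.

\begin{defn}\label{parallel}
Let $\gamma$ be a leafwise path defined on an interval $I$. A lift $c:I\to E^k$ of
$\gamma$ is \textbf{parallel} if for each $t_0\in I$ there is a distinguished
section $\sigma$ such that $c(t)=j^k_{\gamma(t)}\sigma$ for all $t$ near $t_0$.
\end{defn}

Let $Z^k$ be the space of all $j^k_y\eta$, where $y\in\RB^q$ and $\eta$ is a smooth
$F$-valued map defined near $y$. Its diffeology is defined in the same way as that
of $E^k$.

\begin{lemma}\label{product}
Over a box $W$, the rule $j^k_{(x,y)}\sigma_\eta\mapsto(x,j^k_y\eta)$ defines a
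diffeomorphism
\[
(x,\zeta):E^k|_W\longrightarrow\RB^p\times Z^k .
\]
A lift $c$ of a leafwise path in $W$ is parallel if and only if $\zeta\circ c$ is
constant.
\end{lemma}

\begin{proof}
The rule is a bijection by \eqref{local}. For finite $k$ it is the identity in jet
coordinates, and the case $k=\infty$ follows. Let $k=\g$. A smooth family
$(\eta_u)$ gives a smooth family $(\sigma_{\eta_u})$, so the inverse is smooth. In
the other direction, a plot $j^{\g}_{(x(u),y(u))}\sigma_u$ is sent to
$(x(u),j^{\g}_{y(u)}\eta_u)$, where $\eta_u$ is the $F$-component of
$\sigma_u(x(u),\cdot)$, and this is again a plot.

A leafwise path in $W$ has the form $\gamma(t)=(x(t),y_0)$, and
$\zeta(j^k_{\gamma(t)}\sigma_\eta)=j^k_{y_0}\eta$. Thus $c$ is parallel exactly when
$\zeta\circ c$ is locally constant, which on an interval means constant.
\end{proof}

Translations of $\RB^q$ trivialise $Z^k\to\RB^q$, so the lemma also shows that
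$E^k\to M$ is locally trivial.

\begin{thm}\label{lifting}
For each $(\gamma,e)\in\PP\times_M E^k$ there is exactly one parallel lift
$\gamma_e$ of $\gamma$ with $\gamma_e(0)=e$. The formula
$L^k((\gamma,d),e)=(\gamma_e,d)$ defines a smooth map $\PP\times_M E^k\to\PP(E^k)$.
\end{thm}

\begin{proof}
By Lemma \ref{product}, the set of times at which two parallel lifts of a path agree
is both open and closed. This gives uniqueness on any interval.

We prove existence and smoothness together. Let $u\mapsto(\gamma_u,e_u)$ be a plot,
possibly constant, and fix a parameter $u_0$ and a time $R>0$. By compactness of
$[0,R]$ and Lemma \ref{paths}, there are times $0=t_0<\dots<t_n=R$, open intervals
$I_i\supset[t_{i-1},t_i]$, boxes $W_i$ and a neighbourhood $V$ of $u_0$ such that
$\gamma_u(I_i)\subset W_i$ for all $u\in V$. Starting from $c_0(u,t_0)=e_u$, define
$c_i:V\times I_i\to E^k$ in the coordinates $(x,\zeta)$ over $W_i$ by
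\[
c_i(u,t)=\big(x(\gamma_u(t)),\ \zeta(c_{i-1}(u,t_{i-1}))\big).
\]
This point lies over $\gamma_u(t)$, because $y\circ\gamma_u$ is constant on $I_i$. By
Lemma \ref{product} and induction, $c_i$ is smooth, is parallel in $t$, and agrees
with $c_{i-1}$ at time $t_{i-1}$. By uniqueness the $c_i$ glue, and so do the results
for different choices of $u_0$ and $R$. We obtain parallel lifts of all the
$\gamma_u$, defined for $t\ge0$ and smooth in $(u,t)$. Finally, by Lemma
\ref{product} a parallel lift is constant on any interval on which the underlying
path is constant, so these lifts have sitting instants.
\end{proof}

\begin{cor}\label{functor}
The formula $T^k(\gamma)e=\gamma_e(d)$ defines a leafwise transport functor on $E^k$,
and $T^k(\gamma^{-1})=T^k(\gamma)^{-1}$.
\end{cor}

\begin{proof}
Constant paths are parallel, as are products and reverses of parallel Moore paths.
By uniqueness, $T^k$ preserves units and products and takes reverses to inverses.
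Smoothness of $T^k(\gamma)e$ and of $T^k(\gamma^{-1})e$ follows from Theorem
\ref{lifting} and Lemma \ref{paths}.
\end{proof}

\begin{rmk}
The $T^k$ are the functors $T_{\pi_B^k}$ of \cite{mac}. For finite $k$, the foliation
of the transverse jet bundle has plaques $\RB^p\times\{\zeta\}$, so its leafwise
paths are the parallel ones by Lemma \ref{product}. For $k=\g$, the lift constructed
in the proof of \cite[Theorem 5.9]{mac} is represented near each time by one
distinguished section, so it is $\gamma_e$.
\end{rmk}

\subsection{The hierarchy}

\begin{thm}\label{hierarchy}
Let $\pi_B:B\to M$ be a foliated bundle. Each $\HH(T^k)$, $0\le k\le\g$, is a
diffeological groupoid. For $l\le k$, the identity of $\PP$ induces a surjective
morphism
\[
\Pi^{l,k}:\HH(T^k)\longrightarrow\HH(T^l)
\]
of diffeological groupoids, which is a subduction, and
$\Pi^{i,l}\circ\Pi^{l,k}=\Pi^{i,k}$ for $i\le l\le k$. Moreover the $\Pi^{k,\g}$,
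$k\in\NB$, factor through a morphism of diffeological groupoids
$\HH(T^{\g})\to\varprojlim_{k\in\NB}\HH(T^k)$.
\end{thm}

\begin{proof}
By Corollary \ref{functor}, product and reversal of paths descend to $\HH(T^k)$ and
make it a groupoid. Plots of $\HH(T^k)$ lift locally to $\PP$, and lifts of
composable plots are composable, since equivalent paths have the same endpoints.
The groupoid operations are therefore smooth by Lemma \ref{paths}.

Truncation takes $j^k_{\gamma(t)}\sigma$ to $j^l_{\gamma(t)}\sigma$, so it takes
parallel lifts to parallel lifts. Hence
\begin{equation}\label{intertwine}
\pi^{l,k}\circ T^k(\gamma)=T^l(\gamma)\circ\pi^{l,k}.
\end{equation}
As $\pi^{l,k}$ is surjective on fibres, $T^k(\gamma)$ determines $T^l(\gamma)$. Thus
$\Pi^{l,k}$ is well defined. Being induced by the identity of $\PP$, these maps are
surjective groupoid morphisms and compose as stated. The plots of both groupoids are
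locally the images of plots of $\PP$, so $\Pi^{l,k}$ is smooth and is a subduction.
The last assertion is the universal property of the projective limit.
\end{proof}

The term of infinite order in the diagram of \cite[Theorem 5.15]{mac} can be read
either as $\HH(T^\infty)$ or as the projective limit. Theorem \ref{hierarchy} gives
the diagram under both readings.

\section{The holonomy groupoid of a foliated manifold}\label{sec:wink}

Take $B=M\times\RB^q$, with leaves $L\times\{z\}$ for $L$ a leaf of $\FF$. Its
distinguished sections are the locally defined maps $f$ from $M$ to $\RB^q$ with
$df(T\FF)=0$. Those which are submersions are called \textbf{distinguished
functions}. Let $\DD\subset E^{\g}$ consist of the germs $j^{\g}_mf$ of distinguished
functions with $f(m)=0$. This is the bundle $\DD_{\g}(M,\FF)$ of \cite{mac}. The
diffeologies agree, because a smooth family can be restricted to the open set where
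its members are submersive.

In a box, membership of $\DD$ depends only on $\zeta$, so it is preserved along
parallel paths. Theorem \ref{lifting} and Corollary \ref{functor} therefore hold for
$\DD$, and we write $T_\FF$ for the resulting transport functor.

We recall the Winkelnkemper--Phillips groupoid $\HH(M,\FF)$ \cite{wink,phil}; for
charts of the form used here, see also \cite[Section 3]{dhl}. A \textbf{chain}
consists of foliated charts $(x_i,y_i):W_i\cong\RB^p\times\RB^q$, $1\le i\le n$, and
open sets $N_i\subset W_i\cap W_{i+1}$, $1\le i<n$. Each $N_i$ is required to be a
product of balls in the chart $W_i$, on which $y_{i+1}=h_i\circ y_i$ for a
diffeomorphism $h_i$ with domain $y_i(N_i)$. Put $h=h_{n-1}\circ\dots\circ h_1$, and
let $O\subset\RB^q$ be its domain.

A path $(\gamma,d)\in\PP$ \textbf{follows} the chain if there are times
$0=t_0<\dots<t_n$, with $t_n>d$, such that $\gamma([t_{i-1},t_i])\subset W_i$ for all
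$i$ and $\gamma(t_i)\in N_i$ for $1\le i<n$. Every path follows some chain, and its
\textbf{holonomy} is the germ of $h$ at $y_1(\gamma(0))$. The groupoid $\HH(M,\FF)$
identifies paths with the same endpoints and the same holonomy, computed with the
same first and last charts. The classes of the paths following a given chain form a
chart of $\HH(M,\FF)$, with coordinates
\begin{equation}\label{coords}
\big(x_n(r(\gamma)),\,x_1(s(\gamma)),\,y_1(s(\gamma))\big)
\in\RB^p\times\RB^p\times O.
\end{equation}

\begin{thm}\label{coincide}
The identity of $\PP$ induces an isomorphism $\HH(T_\FF)\cong\HH(M,\FF)$ of
diffeological groupoids.
\end{thm}

\begin{proof}
Let $\gamma$ follow a chain. On $N_i$ we have $y_i=h_i^{-1}\circ y_{i+1}$, so
continuing a germ from one chart to the next gives
\begin{equation}\label{hol}
T_\FF(\gamma)\,j^{\g}_{s(\gamma)}(\eta\circ y_1)
=j^{\g}_{r(\gamma)}(\eta\circ h^{-1}\circ y_n).
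\end{equation}
The germ $\eta$ is invertible, so $T_\FF(\gamma)$ and the holonomy of $\gamma$
determine each other. The two groupoids thus coincide, and it remains to check, as
in \cite[Theorem 4.10]{mac}, that $\PP\to\HH(M,\FF)$ is a subduction.

Following a given chain is an open condition on the parameter of a plot, and the
coordinates \eqref{coords} depend smoothly on the endpoints. So the map is smooth.
To obtain a smooth section over a chart, fix points $a_i\in x_i(N_i)$. Given
$(x',x,y)\in\RB^p\times\RB^p\times O$, put
\[
m_0=(x,y)\in W_1,\qquad
m_i=(a_i,\,h_{i-1}\circ\dots\circ h_1(y))\in W_i,\qquad
m_n=(x',h(y))\in W_n,
\]
where $1\le i<n$. Then $m_i\in N_i$ for these $i$, and consecutive points
$m_{i-1},m_i$ lie in one plaque of $W_i$. Join them by a straight segment in that
chart, with a fixed parametrisation having sitting instants. The product of these
segments follows the chain, has coordinates $(x',x,y)$, and depends smoothly on
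them.
\end{proof}

The argument for \eqref{hol} applies to every $\eta$ and at every order. So for
$B=M\times\RB^q$ the top of the hierarchy is $\HH(M,\FF)$, while $\HH(T^k)$ records
exactly the endpoints of a path and the $k$-jet of its holonomy.

\section{The partial connection on the bundle of germs}\label{sec:conn}

We finish by comparing Definition \ref{parallel} with the differential equation of
\cite{mac}, which is posed in internal tangent spaces \cite[Section 3.1]{cw}. We need
only the following facts about these spaces. A plot $Q$ of $X$, defined near
$0\in\RB^n$, induces a linear map $Q_*:\RB^n\to T_{Q(0)}X$, and
$(Q\circ\phi)_*=Q_*\circ d\phi_0$ for smooth $\phi$ with $\phi(0)=0$. In particular
smooth paths have velocities, and constant paths have velocity zero. Smooth maps
induce linear maps taking velocities to velocities, and for manifolds one recovers
the usual tangent spaces.

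The partial connections of \cite{mac} on $E^{\g}$ and $\DD$ consist, by definition,
of the velocities of the paths $t\mapsto j^{\g}_{\gamma(t)}\sigma$ with $\gamma$
leafwise, that is, of parallel paths. Call a smooth path \textbf{horizontal} if all
of its velocities are of this kind. The lifts of Theorem \ref{lifting} are
horizontal, which proves the existence and smoothness assertions of \cite[Theorems
1.1 and 1.3]{mac}. The uniqueness assertions must be replaced by the following.

\begin{prop}\label{flat}
A smooth lift $c$ of a leafwise path to $E^{\g}$, or to $\DD$, is horizontal if and
only if $\pi^{\infty,\g}\circ c$ is parallel.
\end{prop}

\begin{proof}
We may work in a box. If $c$ is horizontal and $k$ is finite, then every velocity of
$\pi^{k,\g}\circ c$ is that of a parallel path. Its component in the manifold $Z^k$
therefore has derivative zero and is constant. This holds for all finite $k$, so
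$\pi^{\infty,\g}\circ c$ is parallel by Lemma \ref{product}.

Conversely, suppose that $\pi^{\infty,\g}\circ c$ is parallel. After translating $t$
and $y$, it suffices to consider the velocity at $t=0$ of a path
$c(t)=(x(t),j^{\g}_0\eta_t)$, where $(\eta_t)$ is a smooth family with
$j^\infty_0\eta_t$ constant. Using a chart of $F$, put
$\delta(u,y)=\eta_u(y)-\eta_0(y)$ near $(0,0)$. All derivatives of $\delta$ vanish
along $y=0$. Choose $\chi\in C^\infty_c(\RB)$ with $\chi(0)=1$, and set
\[
\varepsilon_{u,v}(y)=\delta(u,y)\,\chi(v/|y|)\quad(y\ne0),\qquad
\varepsilon_{u,v}(0)=0.
\]
Each derivative of $\chi(v/|y|)$ grows at most like a power of $1/|y|$, so
$\varepsilon$ is smooth in $(u,v,y)$ and all its derivatives vanish along $y=0$. Hence
\[
Q(t,u,v)=\big(x(t),\,j^{\g}_0(\eta_0+\varepsilon_{u,v})\big)
\]
is a plot near the origin, and it takes values in $\DD$ if $c$ does.

The germ of $\varepsilon_{u,v}$ at $y=0$ is zero if $u=0$, and also if $v\ne0$. The
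paths $v\mapsto Q(0,0,v)$ and $v\mapsto Q(0,v,v)$ are therefore constant. Thus
$Q_*\partial_v=Q_*(\partial_u+\partial_v)=0$, and so $Q_*\partial_u=0$. Since
$c(t)=Q(t,t,0)$, the velocity of $c$ at $0$ is
$Q_*(\partial_t+\partial_u)=Q_*\partial_t$. This is the velocity of the parallel path
$t\mapsto Q(t,0,0)$.
\end{proof}

\begin{ex}
Foliate $M=\RB^2$ by the lines on which $y$ is constant, and let $B=M\times\RB$. Let
$\lambda$ be a smooth path from $0$ to $1$ in $\RB$ with sitting instants. The germs
at the origin of the distinguished functions
\[
f_t(x,y)=y+\lambda(t)\,e^{-1/y^2}
\]
form a nonconstant smooth path in $\DD\subset E^{\g}$ over a constant path in $M$. It
is horizontal by Proposition \ref{flat}, as is the constant lift with the same
initial value. So horizontal lifts are not unique, and, contrary to \cite[Lemma
4.6]{mac}, they need not be parallel.
\end{ex}

By Proposition \ref{flat}, all horizontal lifts with a given initial value have the
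same jets of every order. The identity \eqref{intertwine}, on which the hierarchy
rests, therefore holds whichever horizontal lifts are used to transport germs.

\begin{thebibliography}{99}

\bibitem{cw} J.~D. Christensen and E.~Wu, \emph{Tangent spaces and tangent bundles
for diffeological spaces}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. \textbf{57} (2016),
3--50; arXiv:1411.5425.

\bibitem{dhl} M.~del Hoyo and D.~L\'opez Garcia, \emph{On Hausdorff integrations of
Lie algebroids}, arXiv:2003.14364.

\bibitem{gv} A.~Garmendia and J.~Villatoro, \emph{Integration of singular foliations
via paths}, arXiv:1912.02148.

\bibitem{haef} A.~Haefliger, \emph{Vari\'et\'es feuillet\'ees}, Ann. Scuola Norm.
Sup. Pisa (3) \textbf{16} (1962), 367--397.

\bibitem{hatcher} A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press,
2002.

\bibitem{iz} P.~Iglesias-Zemmour, \emph{Diffeology}, Mathematical Surveys and
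Monographs 185, American Mathematical Society, 2013.

\bibitem{km} A.~Kock and I.~Moerdijk, \emph{Spaces with local equivalence relations,
and their monodromy}, Topology Appl. \textbf{72} (1996), 47--78.

\bibitem{mac} L.~E. MacDonald, \emph{Hierarchies of holonomy groupoids for foliated
bundles}, arXiv:2004.13929. All references are to the version dated November 2020.

\bibitem{mac2} L.~E. MacDonald, \emph{The holonomy groupoids of singularly foliated
bundles}, SIGMA \textbf{17} (2021), 043, 34 pages; arXiv:2006.14271.

\bibitem{phil} J.~Phillips, \emph{The holonomic imperative and the homotopy groupoid
of a foliated manifold}, Rocky Mountain J. Math. \textbf{17} (1987), 151--165.

\bibitem{wink} H.~E. Winkelnkemper, \emph{The graph of a foliation}, Ann. Global
Anal. Geom. \textbf{1} (1983), no.~3, 51--75.

\end{thebibliography}

\end{document}
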